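\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathrm{H}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title[Short proofs for random interpolation]{Short proofs for random interpolation in the polydisc and the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the theorems of Dayan, Wick and Wu on random sequences with prescribed radii. In the polydisc, their results on weak separation, uniform separation and Carleson measures reduce to two first moment estimates and the birthday problem. In the ball, one second moment estimate gives the $0$--$1$ law for interpolation in the Besov--Sobolev spaces, without trees and without any geometric description of interpolating sequences. As a complement we find the $0$--$1$ law for uniform separation in the polydisc, which answers a question of the same authors.
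\end{abstract}

\maketitle

\section{Introduction}

Let $\rho(z,w)=|z-w|/|1-z\overline w|$ be the pseudo-hyperbolic distance on the unit disc $\D$. A sequence $Z=(z_n)_{n\in\N}$ in $\D$ is called
\begin{itemize}
\item \emph{weakly separated} when $\inf_{n\ne j}\rho(z_n,z_j)>0$;
\item \emph{uniformly separated} when $\inf_n\prod_{j\ne n}\rho(z_n,z_j)>0$.
\end{itemize}
Carleson \cite{C58,C62} showed that uniform separation is equivalent to interpolation for $\h^\infty(\D)$, and also to weak separation combined with a Carleson measure condition. For points with fixed moduli and independent, uniformly distributed arguments, Cochran \cite{Coc} found the $0$--$1$ law for weak separation. Rudowicz \cite{Rud} proved that the same law governs interpolation. Dayan, Wick and Wu \cite{DWW} carried these results to several variables, and our purpose is to simplify the proofs of their theorems.

For a space $\mathcal H$ with reproducing kernel $k$, put $\mu_Z=\sum_n k(z_n,z_n)^{-1}\delta_{z_n}$. This is a \emph{Carleson measure} if $\mathcal H$ embeds boundedly in $L^2(\mu_Z)$, and $Z$ is \emph{interpolating for $\mathcal H$} if the embedding is also onto. On $\D^d$ we take $\mathcal H=\h^2(\D^d)$, with kernel $\prod_i(1-z^i\overline{w^i})^{-1}$, and define the two kinds of separation by means of the Gleason distance $\rho_G(z,w)=\max_i\rho(z^i,w^i)$. Part of Carleson's theorem survives in this setting.

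\begin{theo}[Berndtsson, Chang and Lin \cite{BCL}]\label{theo:bcl}
Uniformly separated sequences in $\D^d$ are interpolating for $\h^\infty(\D^d)$. Every $\h^\infty(\D^d)$-interpolating sequence is weakly separated and generates a Carleson measure for $\h^2(\D^d)$.
\end{theo}

Fix radii $r_n\in[0,1)^d$, and let the variables $\xi_n^i$ be independent and uniform on the circle $\T$. The associated \emph{random sequence} $\Lambda=(\lambda_n)_{n\in\N}$ is
\[
\lambda_n=(r_n^1\xi_n^1,\dots,r_n^d\xi_n^d).
\]
Here and in the ball it is understood that the origin is listed at most once, so that the points are almost surely distinct. With $\N=\{0,1,\dots\}$, let $N_m$, $m\in\N^d$, be the number of points of $\Lambda$ in
\[
I_m=\{z\in\D^d:\ 2^{-m_i-1}<1-|z^i|\le 2^{-m_i},\ i=1,\dots,d\}.
\]
This number is not random. We write $|m|=\sum_i|m_i|$ for $m\in\Z^d$. The main theorem is the following.

\begin{theo}[{\cite[Theorem 1.3]{DWW}}]\label{theo:main}
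Let $\Lambda$ be a random sequence in $\D^d$.
\begin{itemize}
\item[(i)] $\Lambda$ is weakly separated with probability one if
\begin{equation}\label{eqn:W}
\sum_{m\in\N^d}N_m^2\,2^{-|m|}<\infty,
\end{equation}
and with probability zero otherwise.
\item[(ii)] $\Lambda$ is almost surely uniformly separated if
\begin{equation}\label{eqn:U}
\sum_{m\in\N^d}N_m^{1+\frac1d}\,2^{-\frac{|m|}{d}}<\infty.
\end{equation}
\item[(iii)] Under \eqref{eqn:W}, $\mu_\Lambda$ is almost surely a Carleson measure for $\h^2(\D^d)$.
\end{itemize}
\end{theo}

By Theorem \ref{theo:bcl}, it follows that \eqref{eqn:U} is sufficient and \eqref{eqn:W} is necessary for almost sure $\h^\infty(\D^d)$-interpolation. For the Hardy space the answer is complete.

\begin{theo}[{\cite[Theorem 1.5]{DWW}}]\label{theo:h2}
A random sequence in $\D^d$ is interpolating for $\h^2(\D^d)$ with probability one if \eqref{eqn:W} holds, and with probability zero otherwise.
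\end{theo}

In \cite{DWW}, part (i) of Theorem \ref{theo:main} is obtained by adapting Cochran's argument, with shifted grids for one direction and asymptotic estimates for the other. Parts (ii) and (iii) rest on an inequality for double series, argued by induction on the dimension, and (ii) also needs a lemma on suprema of random sums. Chalmoukis, Dayan and Lamberti \cite{CDL} later generalized (i), using a local limit theorem for random allocations. They also found the sharp form of (iii), using the matrix Chernoff inequality. We know of no other proof of (ii).

From \cite{DWW} we keep the idea of computing the expected Hilbert--Schmidt norm of the off-diagonal part of the Gram matrix. We bound it by the inequality $2xy\le x^2+y^2$, in all dimensions at once. This bound gives both (iii) and the positive half of (i), so no separate geometric argument is needed. For the negative half we keep Cochran's pigeonholing of the radii, but the exact formula of the birthday problem replaces all asymptotics. For (ii) with $d\ge2$ we take a moment of the Gram entries of order less than one. The double series then factors, and no supremum has to be estimated.

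On the unit ball $\B_d$, a random sequence is $\lambda_n=r_n\xi_n$, with fixed $r_n\in[0,1)$ and with $\xi_n$ independent and uniform on the sphere. Now $N_m$, $m\in\N$, counts the points with $2^m\le(1+r_n)/(1-r_n)<2^{m+1}$; these are the Bergman shells of \cite{DWW}. Up to an equivalent norm, the Besov--Sobolev space $B_2^\sigma(\B_d)$ is the space with kernel $(1-\langle z,w\rangle)^{-2\sigma}$; see \cite{ARS}.

\begin{theo}[{\cite[Theorem 1.7]{DWW}}]\label{theo:ball}
Let $d\ge2$ and $0<\sigma\le1/2$. A random sequence in $\B_d$ is interpolating for $B_2^\sigma(\B_d)$ with probability one if $\sum_m N_m2^{-2\sigma m}<\infty$, and with probability zero otherwise.
\end{theo}

The original proof follows the one-variable work \cite{CHKW}. It combines tail estimates on a Bergman tree, a Carleson measure criterion from \cite{ARS}, Massaneda's law for separation \cite{Mas}, and the characterizations of interpolating sequences in \cite{ARS,AHMR}. We use none of these, and show directly that the Gram matrix is a compact perturbation of the identity.

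Finally, \cite[Question 1]{DWW}, repeated in \cite{CDL}, asks whether \eqref{eqn:W} alone gives uniform separation. For $d\ge2$ it does not, as the next result shows. It appears to be new, and the other proofs do not depend on it.

\begin{theo}\label{theo:sharp}
A random sequence in $\D^d$ is uniformly separated with probability one if both \eqref{eqn:W} and
\begin{equation}\label{eqn:B}
\sum_{m\in\N^d}N_m\,2^{-\max_i m_i}<\infty
\end{equation}
hold, and with probability zero otherwise.
\end{theo}

Section \ref{sec:pre} collects a few elementary tools. The polydisc is treated in Section \ref{sec:poly} and the ball in Section \ref{sec:ball}.

\section{Preliminary Results}\label{sec:pre}

\subsection{Deterministic tools}
Let $\mathcal H$ be $\h^2(\D^d)$ or $B_2^\sigma(\B_d)$. In both cases the coordinate functions are multipliers. Given a sequence $Z$, let $e_n$ be the normalized kernel at $z_n$, and put
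\[
G_{nj}=\langle e_j,e_n\rangle,\qquad Rf=(\langle f,e_n\rangle)_{n\in\N}.
\]
We have $\|Rf\|^2=\int|f|^2\,d\mu_Z$, and $\|\sum c_ne_n\|^2=\langle Gc,c\rangle$ for finitely supported $c$. Hence $\mu_Z$ is a Carleson measure exactly when the Gram matrix $G$ is bounded on $\ell^2$. In that case $R^*c=\sum c_ne_n$ and $G=RR^*$, and $Z$ is interpolating exactly when $G$ is invertible.

The next two lemmas are not needed for Theorem \ref{theo:main}. The first is a form of \cite[Lemma 3.5]{DWW} in which invertibility is proved instead of assumed. In the disc its hypothesis describes the thin sequences, by a theorem of Volberg; see \cite{GMPW}.

\begin{lemma}\label{lemma:fredholm}
If the points of $Z$ are distinct and $G-I$ is compact, then $Z$ is interpolating for $\mathcal H$.
\end{lemma}

\begin{proof}
By the Fredholm alternative, it is enough to show that the finite dimensional space $V=\ker G=\ker R^*$ is zero. Let $M_i$ be multiplication by $z^i$, and let $D_i$ be the diagonal operator with entries $z_n^i$. From $RM_i=D_iR$ we see that $V$ is invariant under the commuting operators $D_i^*$. If $V\ne0$, they have a common eigenvector $c\in V$. Since the points are distinct, $c$ has only one nonzero entry $c_n$. But then $R^*c=c_ne_n\ne0$, a contradiction.
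\end{proof}

The second is a discrete version of the classical Hille--Tamarkin criterion \cite{HT}. It is used only in the ball.

\begin{lemma}\label{lemma:compact}
Let $H$ be a Hermitian matrix with $|H_{nj}|=\sqrt{a_na_j}\,u_{nj}$, where $a_n>0$. If the numbers $t_n=a_n\big(\sum_j a_ju_{nj}^{3/2}\big)^2$ have a finite sum, then $H$ is compact on $\ell^2$.
\end{lemma}

\begin{proof}
Let $H_F$ be the principal submatrix on a finite set $F$. If $\eta$ is an eigenvalue of $H_F$, with eigenvector $(\sqrt{a_n}f_n)_{n\in F}$, H\"older's inequality gives
\[
|\eta|\,|f_n|\le\sum_{j\in F}a_ju_{nj}|f_j|\le\Big(\sum_ja_ju_{nj}^{3/2}\Big)^{2/3}\Big(\sum_{j\in F}a_j|f_j|^3\Big)^{1/3}.
\]
Cube, multiply by $a_n$ and sum over $F$ to get $\|H_F\|^3\le\sum_{n\in F}t_n$. So $H$ is bounded, and its compression to the indices $n\ge M$ tends to zero in norm as $M\to\infty$. That compression differs from $H$ by an operator of finite rank.
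\end{proof}

\subsection{Random tools}
Let $\xi$ be uniform on $\T$ and $0\le t<1$. By Parseval's identity,
\begin{equation}\label{eqn:parseval}
\E|1-t\xi|^{-2}=\frac1{1-t^2}.
\end{equation}
Since $|1-t\xi|=|\overline\xi-t|\ge|\operatorname{Im}\xi|$, we also have
\begin{equation}\label{eqn:low}
\E|1-t\xi|^{-p}\le C_p:=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|\sin\theta|^{p}}<\infty,\qquad 0<p<1.
\end{equation}
Lastly, if $M\ge0$ objects are placed independently and uniformly in $K$ boxes, the probability that no two share a box is
\begin{equation}\label{eqn:birthday}
\prod_{l=0}^{M-1}\Big(1-\frac lK\Big)_+\le\exp\Big(-\frac{M(M-1)}{2K}\Big)\le\exp\Big(-\frac{M^2-1}{4K}\Big).
\end{equation}

\section{Random Sequences in the Polydisc}\label{sec:poly}

Let $G$ be the Gram matrix of $\Lambda$ in $\h^2(\D^d)$, and write $\rho_{nj}=\rho_G(\lambda_n,\lambda_j)$. Then
\begin{equation}\label{eqn:gram}
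|G_{nj}|^2=\prod_{i=1}^d\frac{(1-|\lambda_n^i|^2)(1-|\lambda_j^i|^2)}{|1-\lambda_n^i\overline{\lambda_j^i}|^2}
=\prod_{i=1}^d\big(1-\rho(\lambda_n^i,\lambda_j^i)^2\big)\ge(1-\rho_{nj}^2)^d.
\end{equation}
For $n\ne j$ the $d$ factors are independent, and each $\xi_n^i\overline{\xi_j^i}$ is uniform on $\T$.

\begin{prop}\label{prop:hs}
We have $\E\sum_{n\ne j}|G_{nj}|^2\le12^d\sum_mN_m^22^{-|m|}$. In particular, under \eqref{eqn:W}, $G-I$ is almost surely a Hilbert--Schmidt operator.
\end{prop}

\begin{proof}
Let $n\ne j$, $\lambda_n\in I_m$ and $\lambda_j\in I_k$. With $r=r_n^i$ and $s=r_j^i$, \eqref{eqn:parseval} shows that the $i$-th factor in \eqref{eqn:gram} has mean
\begin{equation}\label{eqn:mean}
\frac{(1-r^2)(1-s^2)}{1-r^2s^2}\le\min(1-r^2,1-s^2)\le2\cdot2^{-\max(m_i,k_i)}.
\end{equation}
Put $x_m=N_m2^{-|m|/2}$. Since $2\max(m_i,k_i)=m_i+k_i+|m_i-k_i|$ and $2x_mx_k\le x_m^2+x_k^2$,
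\[
\E\sum_{n\ne j}|G_{nj}|^2\le2^d\sum_{m,k}x_mx_k\,2^{-|m-k|/2}\le2^d\Big(\sum_{l\in\Z}2^{-|l|/2}\Big)^d\sum_mx_m^2 .
\]
The sum over $l$ is less than $6$.
\end{proof}

\subsection{Weak Separation}

\begin{proof}[Proof of Theorem \ref{theo:main}, \textnormal{(i)}]
Assume \eqref{eqn:W}. By Proposition \ref{prop:hs} and \eqref{eqn:gram}, almost surely only finitely many pairs $n\ne j$ have $\rho_{nj}\le1/2$. The points are distinct, so $\Lambda$ is weakly separated.

Now let the series diverge. We may assume that every $N_m$ is finite, since otherwise $\Lambda$ accumulates inside $\D^d$. Fix an integer $L\ge1$. For each $m$, cut each of the $d$ radial intervals defining $I_m$ into $L$ equal parts, and select a piece of $I_m$ containing $M_m\ge N_m/L^d$ points. This choice depends only on the radii. Cut the $i$-th circle of $\T^d$ into $L2^{m_i}$ equal arcs, which produces $K_m=L^d2^{|m|}$ boxes. If two points of the selected piece have their arguments in the same box, then for every $i$
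\[
|\lambda_n^i-\lambda_j^i|\le\frac{(\frac12+2\pi)2^{-m_i}}{L},\qquad|1-\lambda_n^i\overline{\lambda_j^i}|\ge2^{-m_i-1},
\]
and so $\rho_{nj}\le14/L$. Different values of $m$ involve independent points, so \eqref{eqn:birthday} gives
\[
\p\Big(\inf_{n\ne j}\rho_{nj}>\frac{14}L\Big)\le\exp\Big(-\sum_m\frac{L^{-2d}N_m^2-1}{4L^d\,2^{|m|}}\Big)=0,
\]
because $\sum_m2^{-|m|}<\infty$. As $L$ is arbitrary, the infimum is almost surely zero.
\end{proof}

\subsection{Uniform Separation}

\begin{proof}[Proof of Theorem \ref{theo:main}, \textnormal{(ii)}]
It suffices to prove that
\begin{equation}\label{eqn:allpairs}
\E\sum_{n\ne j}(1-\rho_{nj}^2)<\infty.
\end{equation}
Indeed, the product of $\rho_{nj}$ over all pairs $n\ne j$ is then almost surely positive, and it is a lower bound for the product along each row.

For $d=1$, conditions \eqref{eqn:W} and \eqref{eqn:U} coincide, and \eqref{eqn:allpairs} is Proposition \ref{prop:hs}. For $d\ge2$, fix $q$ with $\frac1{d+1}<q<\frac1d$, so that $2q<1$. By \eqref{eqn:gram} and $|G_{nj}|\le1$, we have $1-\rho_{nj}^2\le|G_{nj}|^{2q}$. Put $w_n=\prod_i(1-|\lambda_n^i|^2)$, which is at most $2^{d-|m|}$ when $\lambda_n\in I_m$. By \eqref{eqn:low},
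\[
\E\sum_{n\ne j}|G_{nj}|^{2q}\le C_{2q}^d\sum_{n,j}w_n^qw_j^q\le C_{2q}^d\Big(2^{dq}\sum_mN_m2^{-q|m|}\Big)^2.
\]
The terms of \eqref{eqn:U} are bounded, that is, $N_m\le C\,2^{|m|/(d+1)}$. Hence the last series converges.
\end{proof}

\subsection{Carleson Measures and Interpolation}

\begin{proof}[Proof of Theorem \ref{theo:main}, \textnormal{(iii)}]
By Proposition \ref{prop:hs}, $G$ is almost surely bounded, which is the Carleson measure condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:h2}]
If \eqref{eqn:W} holds, combine Proposition \ref{prop:hs} with Lemma \ref{lemma:fredholm}. If it fails, then $\inf_{n\ne j}\rho_{nj}=0$ almost surely, so $\sup_{n\ne j}|G_{nj}|=1$ by \eqref{eqn:gram}. The $2\times2$ principal submatrices of $G$ have smallest eigenvalue $1-|G_{nj}|$. Hence $G$ is not bounded below, and $\Lambda$ is not interpolating.
\end{proof}

\subsection{A Complement: the Law for Uniform Separation}
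Put $b_n=\min_i(1-|\lambda_n^i|^2)$ and $B=\sum_nb_n$. Then \eqref{eqn:B} is the Blaschke type condition $B<\infty$, which also occurs in the deterministic work \cite{Mal}. The tail estimate below is an inequality of Fuk--Nagaev type \cite{FN}, which we prove directly.

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Write $X_{nj}=1-\rho_{nj}^2$; this is the smallest of the $d$ factors in \eqref{eqn:gram}. A uniformly separated sequence is weakly separated and has $\sum_{j\ne0}X_{0j}<\infty$. Since $X_{0j}\ge b_0b_j/4$, the probability is zero whenever \eqref{eqn:W} or \eqref{eqn:B} fails.

Assume that both hold, and fix $n$. The vectors $(\xi_j^i\overline{\xi_n^i})_{i=1}^d$, $j\ne n$, are independent, and hence so are the $X_{nj}$. By \eqref{eqn:mean}, $Y_n=\sum_{j\ne n}X_{nj}$ has mean at most $B$. By \eqref{eqn:gram} and Proposition \ref{prop:hs}, the positive numbers $q_n=\sum_{j\ne n}\E X_{nj}^d$ have a finite sum. For $t\ge0$ and $0\le x\le1$,
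\[
e^{tx}\le1+2tx+e^{(d+1)t}x^d.
\]
Indeed, $e^{tx}\le1+2tx$ if $tx\le1$, and otherwise $e^{tx}\le e^t(tx)^d\le e^{(d+1)t}x^d$. Therefore
\[
\E e^{tY_n}\le\exp\big(2tB+e^{(d+1)t}q_n\big).
\]
For large $n$ we have $q_n\le1$, and we choose $t\ge0$ with $e^{(d+1)t}=1/q_n$. Markov's inequality gives
\[
\p(Y_n\ge2B+d+1)\le e\,q_n.
\]
Each $Y_n$ is almost surely finite, so the Borel--Cantelli lemma shows that $\sup_nY_n<\infty$ almost surely. By Theorem \ref{theo:main}, (i), $\delta=\inf_{n\ne j}\rho_{nj}$ is almost surely positive. Since $-\log\rho_{nj}^2\le X_{nj}/\delta^2$, the sequence is uniformly separated.
\end{proof}

For an example with $d\ge2$, take $N_m=\lfloor2^k/k\rfloor$ when $m=(k,\dots,k)$, $k\ge1$, and $N_m=0$ otherwise. Then \eqref{eqn:W} holds and \eqref{eqn:B} fails, so almost surely $\Lambda$ is weakly but not uniformly separated. The $0$--$1$ law for $\h^\infty(\D^d)$-interpolation is not settled by these arguments.

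\section{Random Interpolation in the Unit Ball}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{theo:ball}]
Put $a_n=(1-r_n^2)^{2\sigma}$ and $A=\sum_na_n$, which is comparable to $\sum_mN_m2^{-2\sigma m}$. If $A=\infty$, the constant function $1$ is not in $L^2(\mu_\Lambda)$, and $\Lambda$ is never interpolating.

Let $A<\infty$. The entries of $G-I$ have modulus $\sqrt{a_na_j}\,u_{nj}$, where $u_{nn}=0$ and
\[
u_{nj}=|1-\langle\lambda_j,\lambda_n\rangle|^{-2\sigma}\le(1-r_j)^{-2\sigma}\le2/a_j,\qquad j\ne n.
\]
Fix $n$, and let $\p_n$ and $\E_n$ denote conditioning on $\xi_n$. Under $\p_n$ the variables $\zeta_j=\langle\xi_j,\xi_n\rangle$, $j\ne n$, are independent. Each has density
\[
\frac{d-1}\pi(1-|\zeta|^2)^{d-2}\le\frac{d-1}\pi
\]
on $\D$; see \cite[1.4.5]{Rudin}. For $0\le s\le1$ and $|\zeta|\le1$ we have
\[
|1-\zeta|\le|1-s\zeta|+(1-s)\le2|1-s\zeta|.
\]
Since $2\sigma\le1$, it follows that $u_{nj}>t\ge1$ forces $|1-\zeta_j|<2/t$. With $C=4(d-1)$ we obtain $\p_n(u_{nj}>t)\le C/t^2$, a bound which is trivial for $0<t<1$. Integration gives
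\[
\E_nu_{nj}^{3/2}\le1+\frac{3C}2\int_1^\infty t^{-3/2}\,dt=1+3C,\qquad
\E_nu_{nj}^3\le\int_0^{2/a_j}3C\,dt=\frac{6C}{a_j}.
\]
By independence,
\[
\E_n\Big(\sum_ja_ju_{nj}^{3/2}\Big)^2\le\Big(\sum_ja_j\,\E_nu_{nj}^{3/2}\Big)^2+\sum_ja_j^2\,\E_nu_{nj}^3\le(1+3C)^2A^2+6CA.
\]
Multiplying by $a_n$ and summing over $n$, we see that the series $\sum_nt_n$ of Lemma \ref{lemma:compact} has finite expectation. Thus $G-I$ is almost surely compact, and $\Lambda$ is interpolating by Lemma \ref{lemma:fredholm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Interpolating sequences in spaces with the complete Pick property}, Int. Math. Res. Not. (2019), 3832--3854.

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls}, Adv. Math. 218 (2008), 1107--1180.

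\bibitem{BCL} B. Berndtsson, S.-Y. A. Chang and K.-C. Lin, \emph{Interpolating sequences in the polydisc}, Trans. Amer. Math. Soc. 302 (1987), 161--169.

\bibitem{C58} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. 80 (1958), 921--930.

\bibitem{C62} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem{CDL} N. Chalmoukis, A. Dayan and G. Lamberti, \emph{Random Carleson sequences for the Hardy space on the polydisc and the unit ball}, J. Funct. Anal. 287 (2024), 110659.

\bibitem{CHKW} N. Chalmoukis, A. Hartmann, K. Kellay and B. D. Wick, \emph{Random interpolating sequences in Dirichlet spaces}, arXiv:1904.12529.

\bibitem{Coc} W. G. Cochran, \emph{Random Blaschke products}, Trans. Amer. Math. Soc. 322 (1990), 731--755.

\bibitem{DWW} A. Dayan, B. D. Wick and S. Wu, \emph{Random interpolating sequences in the polydisc and the unit ball}, arXiv:2012.05381.

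\bibitem{FN} D. Kh. Fuk and S. V. Nagaev, \emph{Probability inequalities for sums of independent random variables}, Theory Probab. Appl. 16 (1971), 643--660.

\bibitem{GMPW} P. Gorkin, J. E. McCarthy, S. Pott and B. D. Wick, \emph{Thin sequences and the Gram matrix}, arXiv:1404.3088.

\bibitem{HT} E. Hille and J. D. Tamarkin, \emph{On the theory of linear integral equations. II}, Ann. of Math. 35 (1934), 445--455.

\bibitem{Mal} M. P. Maletzki, \emph{Interpolating sequences for dual uniform algebras}, arXiv:2607.23796.

\bibitem{Mas} X. Massaneda, \emph{Random sequences with prescribed radii in the unit ball}, Complex Variables Theory Appl. 31 (1996), 193--211.

\bibitem{Rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Rud} R. Rudowicz, \emph{Random sequences interpolating with probability one}, Bull. London Math. Soc. 26 (1994), 160--164.

\end{thebibliography}

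\end{document}
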